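\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{rem}{Remark}

\def\AA{\mathbb{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\ba{\mathbf{a}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}
\def\ind{\mathbf{1}}
\def\EQ{\mathrm{EQ}}
\def\ONE{\mathrm{ONE}}
\def\SL{\operatorname{SL}_2(\AA)}
\def\tr{\operatorname{tr}}
\def\numP{{\sf \#P}}
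\def\HN{{\sf HolantNorm}}
\def\HA{{\sf HolantArg}}
\def\allf{\Upsilon}
\let\sse=\subseteq
\def\hc#1{\langle #1 \rangle_{\mathrm{h}}}
\def\smm#1{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
\def\pmm#1{\begin{pmatrix} #1 \end{pmatrix}}

\setlist[description]{font=\normalfont\itshape}

\title{A short proof of the classification of\\ conservative holant clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Backens and Goldberg proved that a set of functions of Boolean variables, together with the unary functions, realises every function by holant gadgets unless it lies in one of four explicit families. They deduced that, outside these families, conservative holant problems are \numP-hard to approximate. We give short, self-contained proofs of both theorems. The argument studies the semigroup of realisable $2\times 2$ matrices of determinant one. In the presence of an entangled function of arity at least three, this semigroup is either all of $\operatorname{SL}_2$, which gives universality, or it preserves a set of one or two lines, from which the exceptional families can be read off. Hardness follows by a direct reduction from \#SAT.
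\end{abstract}

\section{Introduction}

In a \emph{holant problem}, each edge of a graph receives a spin from $\{0,1\}$, and each vertex contributes a weight that depends on the spins of its edges. The task is to sum the product of these weights over all assignments of spins. The following two examples will both play a part in our proofs.
\begin{description}
\item[Perfect matchings:] A vertex has weight $1$ if exactly one of its edges has spin $1$, and weight $0$ otherwise. The sum counts the perfect matchings of the graph.
\item[Boolean circuits:] The edges are wires and the vertices are gates. A gate has weight $1$ if its output is correct for its inputs, and weight $0$ otherwise. If the output wire is forced to have spin $1$, the sum counts the accepted inputs.
\end{description}

A holant problem is specified by the set $\cF$ of functions that may be placed at the vertices. Further functions can be built from $\cF$ by gadgets, and these form the \emph{holant clone} $\hc{\cF}$. In the \emph{conservative} case, the set $\cU$ of all unary functions is available as well. For this case, Cai, Lu and Xia~\cite{CLX} found four families for which the sum can be computed in polynomial time, and proved that computing it is \numP-hard otherwise. Backens and Goldberg~\cite{BG} showed that the same four families govern both expressibility and approximation. This paper gives simpler proofs of their two main theorems, which appear in Sections~5.4 and~5.5 of~\cite{BG}.

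\medskip
{\bf First contribution:\quad} We give an elementary proof of the classification of clones.

\begin{thm}[Informal statement of Theorem~\ref{thm:clones}]
The clone $\hc{\cF\cup\cU}$ contains every function if and only if $\cF$ lies in none of the four families.
\end{thm}

The proof in~\cite{BG} quotes an arity reduction lemma from~\cite{CLX} and symmetrisation lemmas from~\cite{Backens17}. It then builds all binary functions by a case analysis that is verified with computer algebra, and finishes with the universality of single-qubit and CNOT gates. We use none of these. Instead, we attach unary functions to all but two arguments of a function, and call the resulting matrix a \emph{slice}. There are three steps.
\begin{enumerate}
\item A function that is not a tensor product has invertible slices, and these alone restrict its support. If its arity is at least three, its slices include a two-dimensional space of matrices with an invertible member (Section~\ref{s:slices}).
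\item A subsemigroup of $\operatorname{SL}_2$ that contains the determinant-one members of such a space is either all of $\operatorname{SL}_2$ or preserves a finite set of lines (Section~\ref{s:semigroups}).
\item In the first case every function can be realised (Section~\ref{s:universal}). In the second case there are at most two lines, and they supply the change of basis that puts $\cF$ into one of the four families (Section~\ref{s:classification}).
\end{enumerate}

{\bf Second contribution:\quad} We give a direct proof of the hardness of approximation.

\begin{thm}[Informal statement of Theorem~\ref{thm:hard}]
If a finite set $\cF$ lies in none of the four families then, once finitely many unary functions are added, it is \numP-hard to approximate the norm of the sum within a factor of $1.01$, and also to approximate its argument within $\pi/3$.
\end{thm}

In~\cite{BG}, this is derived from the inapproximability of the independent set polynomial~\cite{BGGS}. We reduce from \#SAT instead. Apart from linear algebra, the only results that the two proofs take for granted are unique factorisation of polynomials and the \numP-hardness of \#SAT~\cite{Valiant}.

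\medskip
Several ingredients are known, although we prove them all. Lemma~\ref{lem:invertible} is a theorem of Popescu and Rohrlich~\cite{PR}, whose proof was completed by Gachechiladze and G\"uhne~\cite{GG}. We prove it by the commutator, or Rayleigh difference, criterion for factors of multilinear polynomials~\cite{SV,AV}. Entangled ternary functions were extracted from larger ones in~\cite{CLX,Backens17}, and by unique factorisation of signatures in~\cite{CFS}. The two normal forms in Lemma~\ref{lem:pencil} are the GHZ and $W$ classes of~\cite{DVC}. In Lemma~\ref{lem:universal}, the triangle gadget is a special case of one used in~\cite{Backens17,BG}, and the product formula is essentially the ZH normal form of Backens and Kissinger~\cite{BK}. The search procedures in Section~\ref{s:hardness} follow a technique from~\cite{AA,GJ,GoldbergGuo}, which is also used in~\cite{BGGS}.

Lemma~\ref{lem:semigroup} is a semigroup relative of the classical description of the algebraic subgroups of $\operatorname{SL}_2$ (see~\cite{Kovacic}). Finite groups of realisable binary functions organise recent work on exact holant dichotomies~\cite{Xia,LMW}, and Cai and Ihm~\cite{CI} use linear spaces of realisable functions for the conservative case on a domain of size three. The new point here is that one semigroup lemma, combined with slices, gives the whole classification of clones.

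\section{Preliminaries}

We mostly follow the notation of~\cite{BG}. All functions take values in the field $\AA$ of algebraic complex numbers. We write $\allf_n$ for the set of functions $\{0,1\}^n\to\AA$, and put $\allf=\bigcup_{n\geq 0}\allf_n$ and $\cU=\allf_1$. Unary functions are identified with column vectors, and binary functions with $2\times2$ matrices whose rows are indexed by the first argument. The symmetric function with value $f_k$ on inputs of Hamming weight $k$ is written $[f_0,\ldots,f_n]$. In particular, $\EQ_1=[1,1]$, $\EQ_n=[1,0,\ldots,0,1]$ for $n\geq2$, and $\ONE_3=[0,1,0,0]$. The indicator of a statement $P$ is $\ind(P)$.

A \emph{tensor product} is a product of two or more functions of positive arity on disjoint sets of arguments, taken in any order. A function is \emph{entangled} if it has arity at least two and is not a tensor product. Entangled functions are non-zero; examples are $\EQ_3$ and $\ONE_3$.

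\subsection{Holographic transformations}

To \emph{apply} a $2\times 2$ matrix $M$ to the $i$-th argument of $f$ is to form $\sum_{y}M_{x_iy}f(\ldots,y,\ldots)$, with $y$ in position $i$. Applying $M$ to every argument gives the \emph{holographic transformation} $M\circ f$, and we extend this notation to sets of functions. For a binary function $S$ we have $M\circ S=MSM^T$. Transformations by invertible matrices preserve entanglement, and map $\cU$ onto itself.

Let $\cO$ be the set of $2\times2$ matrices $O$ over $\AA$ with $O^TO=I$, and let
\[
X=\pmm{0&1\\1&0},\qquad K_1=\frac{1}{\sqrt2}\pmm{1&1\\i&-i},\qquad K_2=K_1X .
\]
Then $K_1^TK_1=K_2^TK_2=X$.

\subsection{Holant gadgets and holant clones}

A \emph{gadget} over $\cF\sse\allf$ is a finite multigraph, which may have loops and dangling edges, with a function from $\cF$ at each vertex. The arguments of this function are matched with the edge ends at the vertex. The gadget \emph{realises} a function of the spins on its dangling edges, obtained by multiplying the vertex functions and summing over the spins on the internal edges. Equivalently, it is a sum of products in which each free variable occurs once and each bound variable occurs twice.

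The \emph{holant clone} $\hc{\cF}$ consists of all functions realised by gadgets over $\cF$. Substituting gadgets for vertices shows that $\hc{\hc{\cF}}=\hc{\cF}$. We call a clone of the form $\hc{\cF\cup\cU}$ \emph{conservative}. If this clone equals $\allf$, then $\cF$ is \emph{universal in the conservative case}.

\begin{obs}\label{obs:closure}
A conservative clone $\cC$ contains all constants, since these are realised by joining two unary functions. Hence it is closed under scaling. The matrices in $\cC$ are closed under multiplication and transposition, and applying one of them to an argument of a function in $\cC$ gives a function in $\cC$.
\end{obs}

\begin{lem}\label{lem:factors}
Suppose that $\cC$ is a conservative clone, and that $\cR\sse\allf$ contains $\cU$ and every entangled function in $\cC$. Then $\cC\sse\hc{\cR}$.
\end{lem}
\begin{proof}
Constants and zero functions lie in $\hc{\cU}$. Any other $f\in\cC$ is a product of unary and entangled factors on disjoint sets of arguments. Each factor can be recovered from $f$ by scaling, after using $[1,0]$ and $[0,1]$ to fix the remaining arguments at values where the other factors are non-zero. So each factor lies in $\cC$, and therefore in $\cR$.
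\end{proof}

\subsection{Boolean holant problems}

A \emph{signature grid} $\Omega$ is a gadget without dangling edges. The constant that it realises is its \emph{holant} $Z_\Omega$. For a finite set $\cF$, the two approximation problems of~\cite{BG} are the following. In both, any rational number is a valid answer when $Z_\Omega=0$.

\begin{description}[noitemsep]
\item[Name] $\HN(\cF;\kappa)$
\item[Instance] A signature grid $\Omega$ over $\cF$.
\item[Output] A rational $\hat N$ with $\hat N/\kappa\leq|Z_\Omega|\leq\kappa\hat N$.
\end{description}

\begin{description}[noitemsep]
\item[Name] $\HA(\cF;\rho)$
\item[Instance] A signature grid $\Omega$ over $\cF$.
\item[Output] A rational $\hat A$ within $\rho$ of some real $\theta$ with $Z_\Omega=|Z_\Omega|e^{i\theta}$.
\end{description}
Hardness is with respect to polynomial-time Turing reductions.

\section{Conservative holant}

The four exceptional families are generated by the following sets and their transformations:
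\begin{itemize}[noitemsep]
\item $\cT=\allf_1\cup\allf_2$;
\item $\cE$, the functions whose support is contained in a pair of complementary inputs;
\item $\cM$, the functions that vanish on all inputs of Hamming weight at least two.
\end{itemize}
Each of these contains $\cU$ and is closed under scaling. Since $X\circ\cE=\cE$, we have $K_1\circ\cE=K_2\circ\cE$. We begin with the easy direction of the classification.

\begin{lem}\label{lem:proper}
Suppose that $\cR$ is $\cT$, or $M\circ\cE$ with $M\in\cO\cup\{K_1\}$, or $M\circ\cM$ with $M\in\{K_1,K_2\}$. Then $\hc{\cR}\neq\allf$.
\end{lem}
\begin{proof}
The set $\cR$ omits an entangled function, namely $\EQ_3$, $M\circ\ONE_3$ or $M\circ\EQ_3$, respectively. In a gadget realising an entangled function, one connected component holds all the dangling edges, and the others contribute a constant. So it suffices to show that a connected gadget over $\cR$ with at least one dangling edge realises a function in $\cR$. Suppose that it has $k$ vertices, and hence at least $k-1$ internal edges.

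If $\cR=\cT$, there are at most $2k$ edge ends, so there are at most two dangling edges.

Otherwise, replace each vertex function $M\circ g$ by $g$ and move the copies of $M$ onto the edges. Each internal edge now carries $M^TM$, so its two ends have equal spins if $M\in\cO$, and opposite spins otherwise. The gadget realises $M\circ h$, where $h$ is the sum over such assignments. Consider the non-zero terms of this sum. In the case of $\cE$, the spin on one dangling edge determines all other spins by connectivity, and changing it changes them all. Thus $h\in\cE$. In the case of $\cM$, at most $k$ edge ends have spin $1$, and every internal edge accounts for one of them. Thus $h\in\cM$.
\end{proof}

\subsection{Entangled functions and their slices}\label{s:slices}

\begin{dfn}
Let $f\in\allf_n$, let $i\neq j$, and let $\bu=(u_\ell)_{\ell\neq i,j}$ be a tuple of unary functions. The \emph{slice} $f_{ij}(\bu)$ is the matrix whose $(x_i,x_j)$ entry is
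\[
\sum_{(x_\ell)_{\ell\neq i,j}} f(x_1,\ldots,x_n)\prod_{\ell\neq i,j}u_\ell(x_\ell).
\]
\end{dfn}

A conservative clone contains all slices of its members. We also regard the values $u_\ell(0)$ and $u_\ell(1)$ as indeterminates. The entries of $f_{ij}$ are then polynomials, whose coefficients are the values of $f$. Since $\AA$ is infinite, any finitely many non-zero polynomials are simultaneously non-zero at some point.

\begin{lem}\label{lem:invertible}
If $f$ is entangled and $i\neq j$, then $\det f_{ij}$ is a non-zero polynomial.
\end{lem}
\begin{proof}
The polynomial $F=\sum_{\bx}f(\bx)\prod_{\ell=1}^n u_\ell(x_\ell)$ is homogeneous of degree one in each pair of indeterminates $u_\ell$. In any factorisation $F=F_1F_2$, both factors are therefore homogeneous in $u_\ell$, with degrees zero and one in some order. If both were non-constant, $f$ would be a tensor product. So $F$ is irreducible, and hence prime.

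Write $S=f_{ij}$, so that $F=u_i^TSu_j$, and choose a non-zero entry $S_{ab}$. If $\det S=0$, then $S_{ab}S_{xy}=S_{xb}S_{ay}$ for all $x,y$, and so
\[
0\neq S_{ab}\,F=(u_i^TS)_b\,(Su_j)_a .
\]
The first factor on the right does not involve $u_j$, and the second does not involve $u_i$. Thus $F$ divides neither of them, a contradiction.
\end{proof}

The next lemma takes the place of arity reduction.

\begin{lem}\label{lem:support}
Suppose that $f$ is entangled.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If every invertible slice of $f$ is diagonal or antidiagonal, then $f\in\cE$.
\item If every invertible slice of $f$ has bottom right entry zero, then $f\in\cM$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $i\neq j$, write $f_{ij}=\smm{a&b\\c&d}$, and let $\Delta=ad-bc$. By Lemma~\ref{lem:invertible}, $\Delta\neq0$.

In (a), the polynomials $\Delta ab$, $\Delta ac$, $\Delta db$ and $\Delta dc$ vanish everywhere, so $ab=ac=db=dc=0$. Hence $b=c=0$ or $a=d=0$, which means that $x_i\oplus x_j$ is constant on the support of $f$. This holds for all $i\neq j$, so $f\in\cE$.

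In (b), $\Delta d$ vanishes everywhere, so $d=0$. This means that $f(\bx)=0$ whenever $x_i=x_j=1$. Again this holds for all $i\neq j$, so $f\in\cM$.
\end{proof}

We will need two spaces of matrices,
\[
\cD=\left\{\pmm{r&0\\0&s}\;\middle|\; r,s\in\AA\right\}
\qquad\text{and}\qquad
\cJ=\left\{\pmm{r&s\\0&r}\;\middle|\; r,s\in\AA\right\}.
\]

\begin{lem}\label{lem:pencil}
Suppose that a conservative clone $\cC$ contains an entangled function $f$ of arity $n\geq3$. Then $\cC$ contains a ternary function $t$ whose space of slices $\{t_{12}(w)\mid w\in\cU\}$ equals $A\cP B$ for some $A,B\in\SL$ and some $\cP\in\{\cD,\cJ\}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:invertible}, we can fix $\bu$ such that $f_{12}(\bu)$ is invertible. For a second tuple $\bv$, let
\[
S_k=f_{12}(v_3,\ldots,v_k,u_{k+1},\ldots,u_n)\qquad(2\leq k\leq n),
\]
so that $S_2=f_{12}(\bu)$ and $S_n=f_{12}(\bv)$. Each $\det S_k$ is a non-zero polynomial in $\bv$, as we see by taking $\bv=\bu$. If $S_n$ were a multiple of $S_2$ for every $\bv$, then $f$ would be the tensor product of $S_2$ and a function of the other $n-2$ arguments. So, viewing $S_2$ and $S_n$ as vectors in $\AA^4$, one of their $2\times2$ minors is also a non-zero polynomial in $\bv$.

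Choose $\bv$ at which all these polynomials are non-zero. Then every $S_k$ is invertible, and $S_2$ and $S_n$ are not proportional. Hence $S_{k-1}$ and $S_k$ are not proportional for some $k$. Attach $v_3,\ldots,v_{k-1},u_{k+1},\ldots,u_n$ to the corresponding arguments of $f$, leaving a ternary function $t\in\cC$. The space of slices $t_{12}(w)$ has dimension at most two, and it contains $t_{12}(u_k)=S_{k-1}$ and $t_{12}(v_k)=S_k$. It therefore equals $S_k\cdot\operatorname{span}\{I,N\}$, where $N=S_k^{-1}S_{k-1}$ is not scalar.

Putting $N$ into Jordan form gives $\operatorname{span}\{I,N\}=Q\cP Q^{-1}$ with $\cP\in\{\cD,\cJ\}$. Take $A$ and $B$ to be multiples of $S_kQ$ and $Q^{-1}$ that have determinant one.
\end{proof}

\subsection{Semigroups of binary functions}\label{s:semigroups}

A \emph{line} is a one-dimensional subspace of $\AA^2$. A matrix \emph{preserves} a set of lines if it permutes the members of that set. A set of matrices preserves it if each of its members does.

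\begin{lem}\label{lem:semigroup}
Let $A,B\in\SL$, let $\cP\in\{\cD,\cJ\}$, and let $H$ be the group $\cP\cap\SL$. Suppose that $G\sse\SL$ is closed under multiplication and contains $AHB$. Then either $G=\SL$, or $G$ preserves a non-empty finite set of lines.
\end{lem}
\begin{proof}
Replacing $G$ by $BGB^{-1}$ and $A$ by $BA$, we may assume that $B=I$. Suppose that $G$ preserves no non-empty finite set of lines. Let $L_0$ and $L_1$ be the lines spanned by $(1,0)^T$ and $(0,1)^T$. Put $\cL=\{L_0,L_1\}$ if $\cP=\cD$, and $\cL=\{L_0\}$ if $\cP=\cJ$. In both cases, $H$ preserves $\cL$ and acts transitively on the lines outside $\cL$. We use the following fact.
\begin{equation}\label{eq:trace}
\text{If $g\in\SL$ does not preserve $\cL$, then $\tr(gh)$ takes every non-zero value as $h$ ranges over $H$.}
\end{equation}
To see this, let $g=\smm{a&b\\c&d}$ and $\tau\neq0$. If $\cP=\cJ$, then $c\neq0$, and for $h=\smm{1&s\\0&1}$ the trace is $a+d+cs$. If $\cP=\cD$, then $a$ and $d$ are not both zero, and for $h=\smm{s&0\\0&1/s}$ the trace is $as+d/s$. The equation $as^2-\tau s+d=0$ has a non-zero root: if $a\neq0$ its roots sum to $\tau/a$, and if $a=0$ its root is $d/\tau$. This proves~\eqref{eq:trace}.

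\textbf{Step 1}: \emph{$G$ is a group containing $H$.}
If $A$ preserves $\cL$, replace it by $gA$, where $g\in G$ does not preserve $\cL$. We still have $AH\sse G$, so we may assume that $A$ does not preserve $\cL$.

By the Cayley--Hamilton theorem, a matrix in $\SL$ with trace $-1$ has cube $I$. So \eqref{eq:trace} gives $h\in H$ with $(Ah)^3=I$. Hence $H=h^{-1}H=(Ah)^2AH\sse G$.

Now let $g\in G$. If $g$ does not preserve $\cL$, then in the same way $(gh)^3=I$ for some $h\in H$, and $g^{-1}=h(gh)^2\in G$. If $g$ preserves $\cL$, then $gA\in G$ does not, and $g^{-1}=A(gA)^{-1}\in G$.

\textbf{Step 2}: \emph{$G$ acts transitively on lines.}
Since $H\sse G$, one orbit of $G$ contains all lines outside~$\cL$. The complement of this orbit is finite and preserved by $G$, so it is empty.

\textbf{Step 3}: \emph{$G$ contains every matrix $\smm{1&s\\0&1}$.}
If $\cP=\cJ$, these matrices lie in $H$. If $\cP=\cD$, use \eqref{eq:trace} to choose $h\in H$ with $\tr(Ah)=2$. Then $Ah$ has both eigenvalues equal to $1$, and $Ah\neq I$ because it does not preserve $\cL$. By Step~2, some conjugate of $Ah$ in $G$ has $L_0$ as its eigenspace, so it equals $\smm{1&b\\0&1}$ with $b\neq0$. Conjugating by $H$ gives $\smm{1&s^2b\\0&1}\in G$ for all $s\neq0$.

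Finally, conjugate the matrices of Step~3 by an element of $G$ that maps $L_0$ to $L_1$. This shows that $G$ also contains every matrix $\smm{1&0\\s&1}$. By Gaussian elimination, these two kinds of matrices generate $\SL$.
\end{proof}

\subsection{Universality from binary and ternary functions}\label{s:universal}

\begin{lem}\label{lem:universal}
Suppose that a conservative clone $\cC$ contains $\SL$ and a ternary function $t$ as in Lemma~\ref{lem:pencil}. Then $\cC=\allf$.
\end{lem}
\begin{proof}
By scaling, $\cC$ contains all invertible matrices. Singular matrices are tensor products of unary functions, so $\allf_2\sse\cC$.

We first show that $\EQ_3\in\cC$. By applying invertible matrices to the first two arguments of $t$, we can change its space of slices to $\cD$ or to $\cJ X$. By applying one to the third argument, we can then make $t(\cdot,\cdot,0)$ and $t(\cdot,\cdot,1)$ any basis of this space. The basis $\smm{1&0\\0&0},\smm{0&0\\0&1}$ of $\cD$ gives $\EQ_3$. The basis $\smm{0&1\\1&0},\smm{1&0\\0&0}$ of $\cJ X$ gives $\ONE_3$. In the latter case, $\cC$ contains the triangle
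\[
\sum_{y_1,y_2,y_3}\ONE_3(x_1,y_2,y_3)\,\ONE_3(x_2,y_3,y_1)\,\ONE_3(x_3,y_1,y_2),
\]
which is the function $[0,1,0,1]$. We have $\smm{1&1\\1&-1}\circ[0,1,0,1]=[4,0,0,-4]$, and applying $\frac14\smm{1&0\\0&-1}$ to one argument of this gives $\EQ_3$.

Chains of copies of $\EQ_3$ realise $\EQ_k$ for all $k\geq3$, so $\cC$ contains every equality function. We may therefore use a variable any number of times in a sum of products: give each occurrence its own edge, and join these edges by an equality function.

Now let $f\in\allf_n$. For $\ba\in\{0,1\}^n$, let $u_\ba=[1,f(\ba)-1]$. For $c\in\{0,1\}$, define a binary function $b_c$ by $b_c(x,0)=1$ and $b_c(x,1)=\ind(x=c)$. Then
\[
f(\bx)=\prod_{\ba\in\{0,1\}^n}\bigl(1+(f(\ba)-1)\ind(\bx=\ba)\bigr)
=\prod_{\ba\in\{0,1\}^n}\ \sum_{y_\ba\in\{0,1\}}u_\ba(y_\ba)\prod_{i=1}^n b_{a_i}(x_i,y_\ba),
\]
so $f\in\cC$.
\end{proof}

\subsection{The classification of conservative holant clones}\label{s:classification}

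We can now assemble the proof of the first theorem.

\begin{thm}[\cite{BG}]\label{thm:clones}
A set $\cF\sse\allf$ fails to be universal in the conservative case if and only if at least one of the following holds:
\begin{enumerate}[noitemsep]
\item $\cF\sse\hc{\cT}$;
\item $\cF\sse\hc{O\circ\cE}$ for some $O\in\cO$;
\item $\cF\sse\hc{K_1\circ\cE}=\hc{K_2\circ\cE}$;
\item $\cF\sse\hc{K\circ\cM}$ for some $K\in\{K_1,K_2\}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\cC=\hc{\cF\cup\cU}$. The clones in the four conditions all contain $\cU$, so each condition implies $\cC\neq\allf$ by Lemma~\ref{lem:proper}.

Conversely, suppose that $\cC\neq\allf$. If every entangled function in $\cC$ is binary, then condition~1 holds by Lemma~\ref{lem:factors}. Otherwise, take $t$, $A$, $B$ and $\cP$ from Lemma~\ref{lem:pencil}. By Observation~\ref{obs:closure}, the set $G=\cC\cap\SL$ is closed under multiplication and transposition. It contains the infinite set $A(\cP\cap\SL)B$, whose members are slices of $t$. Lemma~\ref{lem:universal} shows that $G\neq\SL$. So, by Lemma~\ref{lem:semigroup}, $G$ preserves a non-empty finite set $\cL$ of lines.

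For a line $L$, let $L^\perp$ be the line $\{v\mid v^Tw=0\text{ for all }w\in L\}$. If $g\in G$, then $g^T$ preserves $\cL$, and $g(L^\perp)=((g^T)^{-1}L)^\perp$. Hence $G$ also preserves $\{L^\perp\mid L\in\cL\}$, and we may enlarge $\cL$ so that it is closed under $\perp$. A matrix in $\SL$ is determined up to sign by the images of three distinct lines. Since $G$ is infinite and $\cL$ is finite, it follows that $|\cL|\leq2$.

The only lines with $L=L^\perp$ are those spanned by $(1,i)^T$ and $(1,-i)^T$. Every other line is spanned by a vector $v$ with $v^Tv=1$. This leaves the following two cases.

\textbf{Case 1}: $|\cL|=2$. The two lines are spanned by the columns of some $M\in\cO\cup\{K_1\}$.

\textbf{Case 2}: $|\cL|=1$. The line is spanned by the first column of some $M\in\{K_1,K_2\}$.

Every invertible matrix $S\in\cC$ is a multiple of an element of $G$, so it preserves $\cL$. Thus $M^{-1}SM$ is diagonal or antidiagonal in Case~1, and upper triangular in Case~2. Moreover,
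\[
M^{-1}\circ S=(M^{-1}SM)(M^TM)^{-1},
\]
where $M^TM\in\{I,X\}$ in Case~1 and $M^TM=X$ in Case~2. So $M^{-1}\circ S$ is diagonal or antidiagonal in Case~1, and has bottom right entry zero in Case~2.

Now let $f\in\cC$ be entangled. Then $M^{-1}\circ f$ is entangled too. Its slice at $\bu$ is $M^{-1}\circ S$, where $S\in\cC$ is the slice of $f$ at the unary functions $(M^{-1})^Tu_\ell$. Lemma~\ref{lem:support} therefore gives $f\in M\circ\cE$ in Case~1, and $f\in M\circ\cM$ in Case~2. By Lemma~\ref{lem:factors}, condition~2 or~3 holds in Case~1, and condition~4 holds in Case~2.
\end{proof}

\subsection{Hardness of approximation}\label{s:hardness}

\begin{thm}[\cite{BG}]\label{thm:hard}
Let $\cF\sse\allf$ be a finite set that satisfies none of the conditions of Theorem~\ref{thm:clones}. Then, for some finite $S\sse\cU$, the problems $\HA(\cF\cup S;\pi/3)$ and $\HN(\cF\cup S;1.01)$ are both \numP-hard.
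\end{thm}
\begin{proof}
By Theorem~\ref{thm:clones}, there are gadgets over $\cF\cup\cU$ realising $\EQ_1$, $\EQ_3$ and the functions
\[
\gamma(x,y,z)=\ind(z=1-xy),\qquad w(p,q,r)=2p-2q+r.
\]
Fix such gadgets, and let $S$ be the finite set of unary functions that occur in them. By substitution, a signature grid over these four functions can be converted in polynomial time into one over $\cF\cup S$ with the same holant.

We reduce from \#SAT. Let $\varphi$ be a Boolean formula in $n\geq1$ variables, and let $N$ be its number of satisfying assignments. Identify assignments with the integers $0\leq x<2^n$. Given an integer $m$ with $0\leq m\leq2^n$, construct in polynomial time a circuit of NAND gates with input $x$ and the three outputs $\varphi(x)$, $\ind(x<m)$ and $\ind(x=0)$. Turn it into a signature grid $\Omega_m$ as follows. Put $\gamma$ at each gate, use trees of $\EQ_3$ for fan-out, and put $\EQ_1$ at each input and at the end of any unused wire. Feed the three outputs into one vertex carrying $w$. Each input $x$ extends to exactly one consistent assignment to the wires, so
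\begin{equation}\label{eq:grid}
Z_{\Omega_m}=\sum_{x}\bigl(2\varphi(x)-2\cdot\ind(x<m)+\ind(x=0)\bigr)=2(N-m)+1 .
\end{equation}
This number is odd, so the oracles are never queried on a grid with holant zero.

\textbf{The argument.} By \eqref{eq:grid}, $Z_{\Omega_m}$ is positive if $m\leq N$ and negative otherwise. The oracle's answer $\hat A$ satisfies $\cos\hat A\geq1/2$ in the first case and $\cos\hat A\leq-1/2$ in the second. So one query decides whether $m\leq N$, and binary search finds $N$ with $O(n)$ queries.

\textbf{The norm.} We maintain an integer $m$ with $0\leq m\leq N$, starting from $m=0$. Write $d=N-m$. Query the oracle on $\Omega_m$, and let $\ell=\hat N/1.01$. Since $1.01^2<3/2$, we have
\[
\tfrac23(2d+1)\leq\ell\leq2d+1 .
\]
Let $s=\lceil(\ell-1)/2\rceil$, so that $0\leq s\leq d$. If $d\geq1$, then $\ell\geq d+1$, and so $s\geq d/2$. Replacing $m$ by $m+s$ therefore keeps $0\leq m\leq N$ and at least halves $d$. Initially $d\leq2^n$, so $m=N$ after $n+1$ rounds.
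\end{proof}

\begin{rem}
If a finite set $\cF$ does satisfy one of the four conditions, then for every finite $S\sse\cU$ the algorithms of~\cite{CLX} compute holants over $\cF\cup S$ exactly in polynomial time. Taking $m=0$ in \eqref{eq:grid} gives a new proof of the hardness half of that dichotomy for general graphs. We do not address its refinement to planar graphs.
\end{rem}

\end{document}
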